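\documentclass[12pt, leqno]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\UG}{\mathrm{UG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\infl}{\operatorname{Inf}}
\newcommand{\indf}{\operatorname{Indf}}
\newcommand{\resf}{\operatorname{Resf}}
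\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\NNN}{\mathcal{N}}

\begin{document}

\title{Induction from maximal unipotent subgroups: Hopf structure and positivity in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gagnon showed that induction from the unitriangular groups to the finite general linear groups is a homomorphism of Hopf algebras. This paper extends that theorem to every finite group of Lie type $G$ and its maximal unipotent subgroup $U$; for the classical groups the result is a homomorphism of twisted Hopf modules. In good characteristic it also determines exactly which characters of $G$ are induced from $U$: they form a free commutative monoid, with one explicit generator for each unipotent class of $G$. Consequences include Kawanaka's conjecture on unipotently supported virtual characters, for every connected reductive group in good characteristic, and unique factorization for the $G$-stable characters of $U$. Freeness is shown to fail for symplectic groups in characteristic two.
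\end{abstract}
{\small \textbf{Keywords} Hopf module, unipotent, Lie type, Gelfand--Graev character, induction}

\section{Introduction}
\label{sec:intro}

Let $G$ be a finite group of Lie type in characteristic $p$, with maximal unipotent subgroup $U$. The irreducible characters of $U$ have resisted classification, yet some of the most useful characters of $G$, such as the Gelfand--Graev characters and Kawanaka's generalizations~\cite{Kaw}, are induced from $U$. For the general linear groups, Gagnon~\cite[Theorem 6.1]{Gaga} found an algebraic structure behind this induction. He built a Hopf algebra on the class functions of the unitriangular groups $\UT_{n}$ for which
\[
\ind^{\GL}_{\UT} \colon \cf(\UT_{\bullet}) \longrightarrow \cf(\GL_{\bullet})
\]
is a homomorphism to Zelevinsky's Hopf algebra~\cite{Zel}. He proposed that the orthogonal and symplectic groups should have module versions of this result, matching the structures in~\cite{SA, vL}, and left the other types open.

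This paper strengthens Gagnon's theorem in two directions. The first removes the restriction on the type. Theorem~\ref{thm:hom} gives product and coproduct maps for the maximal unipotent subgroup of any finite group of Lie type, in any characteristic, and shows that $\ind^{G}_{U}$ carries them to Harish-Chandra induction and restriction. Theorem~\ref{thm:classical} deduces the proposed module structures, including the unitary case.

The second direction, which contains the main result, determines the image of this homomorphism on characters. Let $G$ be the group of $\FF_{q}$-points of a connected reductive group for which $p$ is good. To each rational nilpotent orbit, with representative $f$, Section~\ref{sec:GG} attaches a character $\Theta_{f}$ of $G$. It is Harish-Chandra induced from the generalized Gelfand--Graev character of $f$ in a minimal split Levi subgroup whose Lie algebra contains $f$. Theorem~\ref{thm:free} states that
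\[
\big\{ \ind^{G}_{U}(\chi) \;\big|\; \text{$\chi$ is a character of $U$} \big\} = \bigoplus_{f} \NN\, \Theta_{f}.
\]
Thus, however complicated a representation of $U$ may be, the induced representation is a direct sum of standard ones, with unique multiplicities. For $\GL_{n}$ every prime is good, and the theorem says that Gagnon's homomorphism sends every character of $\UT_{n}$ to a polynomial in the Gelfand--Graev characters with nonnegative integer coefficients (Corollary~\ref{cor:GL}). For a family of characters indexed by Schr\"{o}der paths, positivity of this kind is the interpretation given in~\cite{Gagb} of the $e$-positivity of vertical strip LLT polynomials~\cite{AS, Dadd}.

Two further results follow. Kawanaka conjectured in~\cite[(3.3.1)]{Kaw} that in good characteristic the generalized Gelfand--Graev characters are a $\ZZ$-basis for the unipotently supported virtual characters of $G$. For groups with connected center, this was proved by Kawanaka in type $A$ and the exceptional types, and by Geck and H\'{e}zard for large $p$ and $q$; see~\cite[Section 4]{GH}. Taylor treated most simple groups with disconnected center~\cite{Tay13}, and weakened the conditions on $p$ and $q$ in the underlying theory~\cite{Tay16}. Theorem~\ref{thm:kawanaka} proves the whole conjecture, without case analysis and without the classification of irreducible characters. Corollary~\ref{cor:stable} shows that the $G$-stable characters of $U$ factor uniquely, a property studied in~\cite{CC, Sam} which fails for general finite groups~\cite{Reeh}. It also describes the restriction to $U$ of every character of $G$, a problem recently taken up by Liu and Prasad~\cite{LP}.

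The proof of Theorem~\ref{thm:free} adapts the deformation of Whittaker pairs due to Gomez, Gourevitch, and Sahi~\cite{GGS}, which builds on the root exchange of~\cite{GRS}. Its closest relative is the reduction of Fourier coefficients of automorphic forms to ``Levi-distinguished'' ones by Gourevitch, Gustafsson, Kleinschmidt, Persson, and Sahi~\cite{GGKPS}; the $\Theta_{f}$ are finite analogues of those coefficients. These works deform particular linear characters in characteristic zero. The new point here is that an \emph{arbitrary} representation of a unipotent subgroup can be carried through the deformation, and that no exponential map is needed.

It is natural to ask whether freeness, like Theorem~\ref{thm:hom}, holds in every characteristic. It does not: Theorem~\ref{thm:bad} shows that it fails for $\Sp_{2n}(\FF_{q})$ whenever $q$ is even and $n \ge 2$. I have not determined whether it fails for every bad prime.

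Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:hom} extends the homomorphism theorem to all types. Section~\ref{sec:GG} constructs the characters $\Theta_{f}$, and Section~\ref{sec:image} proves the main result and its consequences. The counterexample is in Section~\ref{sec:bad}.

\section{Groups of Lie type and class functions}
\label{sec:prelims}

This section collects standard material on class functions and parabolic subgroups, and then makes it explicit for the classical groups.

\subsection{Class functions}

For a finite group $G$, write $\cf(G)$ for the complex class functions, with the usual inner product. Write $\ch(G)$ for the additive monoid of characters, including $0$, and let $\NN = \{0, 1, 2, \ldots\}$. Given a subgroup $P = L \ltimes R$ of $G$, define
\[
\indf^{G}_{L} = \ind^{G}_{P} \circ \infl^{P}_{L}
\qquad\text{and}\qquad
\resf^{G}_{L}(\phi)(x) = \frac{1}{|R|} \sum_{y \in R} \phi(xy) \quad (x \in L).
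\]
Induction commutes with inflation, so for each subgroup $V \subseteq L$,
\begin{equation}
\label{eq:indinf}
\ind^{G}_{VR} \circ \infl^{VR}_{V} = \indf^{G}_{L} \circ \ind^{L}_{V}.
\end{equation}
When $P$ is a parabolic subgroup of a group of Lie type, $\indf$ and $\resf$ are Harish-Chandra induction and restriction. They depend only on $L$~\cite[Chapter 6]{DM}.

\subsection{Parabolic subgroups}
\label{sec:parabolic}

A \emph{finite group of Lie type} is the fixed point group $G = \bG^{F}$ of a Steinberg endomorphism $F$ of a connected reductive group $\bG$ over $\overline{\FF}_{p}$. Fix an $F$-stable Borel subgroup $\bT\bU$, with $\bT$ an $F$-stable maximal torus. Then $U = \bU^{F}$ is a Sylow $p$-subgroup of $G$. Let $(W, S)$ be the Coxeter system of the resulting $BN$-pair of $G$.

Fix representatives $\dot{w} \in G$ of the elements $w \in W$ such that the representative of $vw$ is $\dot{v}\dot{w}$ whenever $\ell(vw) = \ell(v) + \ell(w)$. In $\GL_{n}$, take the permutation matrices. In general, choose nontrivial elements $u_{\alpha}$ of the simple root subgroups $\bU_{\alpha}$ which are permuted by $F$, and let $n_{\alpha}$ be the unique element of $\bU_{-\alpha} u_{\alpha} \bU_{-\alpha}$ normalizing $\bT$. The $n_{\alpha}$ satisfy the braid relations~\cite[9.3.2]{Spr}. They therefore give $F$-equivariant representatives for the Weyl group of $\bG$, and these restrict to suitable representatives for $W$.

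For $J \subseteq S$, let $P_{J} = L_{J} \ltimes R_{J}$ be the standard parabolic subgroup, $\pi_{J} \colon P_{J} \to L_{J}$ the projection, and $U_{J} = U \cap L_{J}$. For $K \subseteq J$, let $R^{J}_{K} = R_{K} \cap L_{J}$, and let $D^{J}_{K}$ be the set of minimal length representatives for $W_{J}/W_{K}$. A superscript $S$ is always omitted. The following facts come from the Bruhat decomposition and the factorization of these groups into root subgroups; see~\cite[Sections 2.5--2.8]{Car}. They apply equally with any $L_{J}$ in place of $G$.

\begin{enumerate}
\item[(P1)] For $K \subseteq J$, we have $U_{J} = U_{K} \ltimes R^{J}_{K}$ and $R_{K} = R^{J}_{K} \ltimes R_{J}$. Multiplication is a length additive bijection $D_{J} \times D^{J}_{K} \to D_{K}$.

\item[(P2)] The group $G$ is the disjoint union of the sets $U\dot{w}P_{K}$ for $w \in D_{K}$. For such $w$,
\[
\dot{w}^{-1}U\dot{w} \cap P_{K} = U_{K} \ltimes R_{K, w}
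\qquad\text{where}\qquad
R_{K, w} = \dot{w}^{-1}U\dot{w} \cap R_{K}.
\]

\item[(P3)] Let $J, K \subseteq S$, and let $D_{J, K}$ be the set of minimal length representatives for $W_{J} \backslash W / W_{K}$. For $d \in D_{J, K}$ put $J_{d} = J \cap dKd^{-1}$ and $K_{d} = d^{-1}Jd \cap K$. Then $D_{K}$ is the disjoint union of the sets $D^{J}_{J_{d}}\, d$, with lengths adding, and
\[
\dot{d}U_{K_{d}}\dot{d}^{-1} = U_{J_{d}}, \qquad
\dot{d}R^{K}_{K_{d}}\dot{d}^{-1} \subseteq R_{J}, \qquad
\pi_{J}(P_{J} \cap \dot{d}R_{K}\dot{d}^{-1}) = R^{J}_{J_{d}}.
\]
\end{enumerate}

\subsection{Example: the classical groups}
\label{sec:classicalgroups}

Fix an anisotropic alternating, Hermitian, or quadratic space $V_{0}$ over a finite field $k$, possibly zero, whose sesquilinear form is nondegenerate. Let $V_{n}$ be the orthogonal sum of $V_{0}$ and $n$ hyperbolic planes with hyperbolic bases $e_{j}, e_{-j}$, and let $G_{n}$ be its full isometry group. Let $\UG_{n}$ be the group of isometries which stabilize each space $E_{i} = \langle e_{1}, \ldots, e_{i} \rangle$ and act trivially on each $E_{i}/E_{i-1}$ and on $E_{n}^{\perp}/E_{n}$.

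Here $W$ is the group of signed permutations of $1 < \cdots < n < -n < \cdots < -1$. Its generators are $s_{i}$, exchanging $i$ and $i+1$ for $i < n$, and $s_{n}$, exchanging $n$ and $-n$. The group $P_{J}$ is the stabilizer of the spaces $E_{i}$ with $s_{i} \notin J$. The orthogonal groups are disconnected, but with these definitions (P1)--(P3) hold for them by the same root subgroup factorizations; when $V_{0} = 0$ the short root subgroups are simply trivial.

Let $\dot{w}$ be the isometry which fixes $V_{0}$ pointwise and has $\dot{w}e_{j} = e_{w(j)}$ and $\dot{w}e_{-j} = \pm e_{-w(j)}$ for $j > 0$. If lengths add in $vw$, then every positive $j$ made negative by $w$ is made negative by $vw$. It follows that these representatives multiply as required.

Put $J(i) = S - \{s_{i}\}$ and $J(0) = S$. Then
\[
L_{J(i)} = \GL_{i}(k) \times G_{n-i}
\qquad\text{and}\qquad
U_{J(i)} = \UT_{i}(k) \times \UG_{n-i}.
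\]
An element acting on $e_{1}, \ldots, e_{i}$ by the matrix $g$ acts on $e_{-i}, \ldots, e_{-1}$ by $g^{\ast} = (\overline{g}^{\dagger})^{-1}$. Here $\dagger$ is reflection in the antidiagonal, and the bar is the field involution in the Hermitian case and trivial otherwise.

\section{Compatibility with induction}
\label{sec:hom}

In this section $G$ is any finite group of Lie type, or one of the groups $G_{n}$. For $K \subseteq S$ and $w \in D_{K}$, fact (P2) gives a map $r_{K, w} \colon \cf(U) \to \cf(U_{K})$ by conjugation, restriction, and deflation:
\[
r_{K, w}(\phi)(x) = \frac{1}{|R_{K, w}|} \sum_{y \in R_{K, w}} \phi(\dot{w}xy\dot{w}^{-1}).
\]
Write $r^{J}_{K, w}$ for the same map with $L_{J}$ in place of $G$. For $K \subseteq J$, define
\[
\mu^{J}_{K} = \infl^{U_{J}}_{U_{K}}
\qquad\text{and}\qquad
\Delta^{J}_{K} = \sum_{w \in D^{J}_{K}} r^{J}_{K, w}.
\]
Both maps send characters to characters. For the maximal parabolic subgroups of $\GL_{n}$ they are the graded components of the product and coproduct of $\cf(\UT_{\bullet})$, so the next result contains~\cite[Theorem 6.1]{Gaga}.

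\begin{thm}
\label{thm:hom}
The maps $\mu$ and $\Delta$ have the following properties.
\begin{enumerate}
\item For $K \subseteq J \subseteq S$, we have $\mu_{J} \circ \mu^{J}_{K} = \mu_{K}$ and $\Delta^{J}_{K} \circ \Delta_{J} = \Delta_{K}$.

\item For $J, K \subseteq S$, writing $c_{d}(\phi)(x) = \phi(\dot{d}x\dot{d}^{-1})$,
\[
\Delta_{K} \circ \mu_{J} = \sum_{d \in D_{J, K}} \mu^{K}_{K_{d}} \circ c_{d} \circ \Delta^{J}_{J_{d}}.
\]

\item For $K \subseteq S$,
\[
\ind^{G}_{U} \circ \mu_{K} = \indf^{G}_{L_{K}} \circ \ind^{L_{K}}_{U_{K}}
\quad\text{and}\quad
\resf^{G}_{L_{K}} \circ \ind^{G}_{U} = \ind^{L_{K}}_{U_{K}} \circ \Delta_{K}.
\]
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:hom}}

Extend every class function on $U_{J}$ by zero to a function on $L_{J}$. With this convention, (P2) gives
\begin{equation}
\label{eq:zero}
\sum_{y \in R_{K}} \phi(\dot{w}xy\dot{w}^{-1}) = |R_{K, w}|\, r_{K, w}(\phi)(x)
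\qquad\text{for all $x \in L_{K}$}.
\end{equation}
Below, $\doteq$ means equality up to a positive factor independent of $\phi$ and $x$.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
For 1., inflation is transitive. Let $v \in D_{J}$, $u \in D^{J}_{K}$, and $x \in U_{K}$. Since $\dot{u}$ normalizes $R_{J}$, Equation~\eqref{eq:zero} and (P1) give
\[
r^{J}_{K, u}\big(r_{J, v}(\phi)\big)(x)
\doteq \sum_{y \in R^{J}_{K}} \sum_{z \in R_{J}} \phi(\dot{v}\dot{u}\,xyz\,\dot{u}^{-1}\dot{v}^{-1})
\doteq r_{K, vu}(\phi)(x).
\]
Both ends equal $1$ when $\phi$ is the trivial character, so they are equal in general. Now sum over $v$ and $u$.

For 2., take $d \in D_{J, K}$, $v \in D^{J}_{J_{d}}$, and $\phi \in \cf(U_{J})$. Write $x \in U_{K}$ as $x_{1}x_{2}$ with $x_{1} \in U_{K_{d}}$ and $x_{2} \in R^{K}_{K_{d}}$. By (P3), $\dot{d}x\dot{d}^{-1}$ lies in $P_{J}$ and projects to $\dot{d}x_{1}\dot{d}^{-1}$. The function $\mu_{J}(\phi)$ equals $\phi \circ \pi_{J}$ on $P_{J}$ and vanishes elsewhere. Therefore
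\begin{align*}
r_{K, vd}\big(\mu_{J}(\phi)\big)(x)
&\doteq \sum_{y \in P_{J} \cap \dot{d}R_{K}\dot{d}^{-1}} \phi\big(\dot{v}\,\dot{d}x_{1}\dot{d}^{-1}\pi_{J}(y)\,\dot{v}^{-1}\big) \\
&\doteq r^{J}_{J_{d}, v}(\phi)(\dot{d}x_{1}\dot{d}^{-1}),
\end{align*}
using (P3) and Equation~\eqref{eq:zero}. The trivial character again shows that the two ends are equal. Summing over $v$ and $d$ gives the formula.

For 3., the first identity is Equation~\eqref{eq:indinf}. For the second, (P2) gives
\[
\ind^{G}_{U}(\phi)(g) = \sum_{w \in D_{K}} \frac{1}{|U_{K}||R_{K, w}|} \sum_{b \in P_{K}} \phi(\dot{w}bgb^{-1}\dot{w}^{-1}).
\]
Average this over $g \in xR_{K}$, where $x \in L_{K}$. Conjugation by $b$ maps $xR_{K}$ onto $lxl^{-1}R_{K}$ with $l = \pi_{K}(b)$, and each $l \in L_{K}$ arises from $|R_{K}|$ elements $b$. By Equation~\eqref{eq:zero}, the average is
\[
\sum_{w \in D_{K}} \frac{1}{|U_{K}|} \sum_{l \in L_{K}} r_{K, w}(\phi)(lxl^{-1}) = \ind^{L_{K}}_{U_{K}}\big(\Delta_{K}(\phi)\big)(x). \qedhere
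\]
\end{proof}

\subsection{Hopf modules for the classical groups}

Return to Section~\ref{sec:classicalgroups}, and take $\cf(\UT_{\bullet})$ and $\cf(\GL_{\bullet})$ over the field $k$. Harish-Chandra induction and restriction give an action and a coaction of $\cf(\GL_{\bullet})$ on $\cf(G_{\bullet}) = \bigoplus_{n} \cf(G_{n})$. On $\cf(\UG_{\bullet}) = \bigoplus_{n} \cf(\UG_{n})$, define
\[
\alpha \cdot \phi = \mu_{J(i)}(\alpha \otimes \phi)
\qquad\text{and}\qquad
\delta = \bigoplus_{n \ge 0} \sum_{i = 0}^{n} \Delta_{J(i)},
\]
for $\alpha \in \cf(\UT_{i})$ and $\phi \in \cf(\UG_{n-i})$. Let $\alpha^{\ast}(g) = \alpha(g^{\ast})$. In Sweedler notation, write $\delta(\phi) = \sum \phi_{(-1)} \otimes \phi_{(0)}$, and write $\sum \alpha_{(1)} \otimes \alpha_{(2)} \otimes \alpha_{(3)}$ for the iterated coproduct of $\alpha$.

\begin{thm}
\label{thm:classical}
The space $\cf(\UG_{\bullet})$ is a graded module and comodule over $\cf(\UT_{\bullet})$, and
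\[
\delta(\alpha \cdot \phi) = \sum \alpha_{(1)}\, \phi_{(-1)}\, \alpha_{(3)}^{\ast} \otimes \alpha_{(2)} \cdot \phi_{(0)}.
\]
Induction $\cf(\UG_{\bullet}) \to \cf(G_{\bullet})$ is a homomorphism of modules and comodules along $\ind^{\GL}_{\UT}$.
\end{thm}
\begin{proof}
The representatives $\dot{w}$ restrict to the chosen ones on each factor of $\GL_{i}(k) \times G_{n-i}$. Parts 1 and 3 of Theorem~\ref{thm:hom} thus give everything but the displayed formula.

Apply part 2 with $J = J(i)$ and $K = J(m)$. The elements $d \in D_{J, K}$ correspond to triples $(r, s, t) \in \NN^{3}$ with $r + s + t = m$, $r + t \le i$, and $s \le n - i$. The sequence $d(1), \ldots, d(n)$ is the concatenation of the five increasing intervals
\[
[1, r], \quad [i+1, i+s], \quad [-i, -(i-t+1)], \quad [r+1, i-t], \quad [i+s+1, n].
\]
Hence conjugation by $\dot{d}$ is the isomorphism
\begin{align*}
U_{K_{d}} &\longrightarrow U_{J_{d}} = \UT_{r} \times \UT_{i-r-t} \times \UT_{t} \times \UT_{s} \times \UG_{n-i-s} \\
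(g_{1}, g_{2}, g_{3}, g_{4}, g_{5}) &\longmapsto (g_{1}, g_{4}, g_{3}^{\ast}, g_{2}, g_{5}).
\end{align*}
The summand for $d$ is therefore the part of the displayed sum in which $\alpha_{(1)}$, $\phi_{(-1)}$, and $\alpha_{(3)}$ have degrees $r$, $s$, and $t$.
\end{proof}

\begin{rem}
The formula is the Yetter--Drinfeld condition with $\alpha \mapsto \alpha^{\ast}$ in place of the antipode. It is a noncommutative form of the identities of van Leeuwen~\cite{vL} and Tadi\'{c}~\cite{Tad} for the reductive groups themselves.
\end{rem}

\section{Gelfand--Graev characters}
\label{sec:GG}

This section defines the characters $\Theta_{f}$ which appear in the main theorem. Sections~\ref{sec:pairs} and~\ref{sec:neutral} recall the necessary facts about nilpotent elements, and Section~\ref{sec:theta} gives the construction.

\paragraph{Convention:} In Sections~\ref{sec:GG} and~\ref{sec:image}, $\bG$ is any connected reductive group defined over $\FF_{q}$, with Frobenius map $F$, and $p$ is \emph{good}. That is, $p \neq 2$ if $\bG$ has a simple factor not of type $A$, $p \neq 3$ if it has an exceptional factor, and $p \neq 5$ if it has a factor of type $E_{8}$. Bold letters denote algebraic groups and the corresponding plain letters their $F$-fixed points. Fix a nontrivial character $\psi \colon \FF_{q} \to \CC^{\times}$.

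\subsection{Whittaker pairs}
\label{sec:pairs}

Let $\widetilde{\bG}$ be obtained from the simply connected cover of the derived group of $\bG$ by enlarging each factor $\mathrm{SL}_{n}$ to $\GL_{n}$. The $\FF_{q}$-structure extends to $\widetilde{\bG}$. Put $\fg = \operatorname{Lie}(\widetilde{\bG})$. The groups $\bG$ and $\widetilde{\bG}$ have the same root subgroups and the same adjoint group, through which $\bG$ acts on $\fg$. The reason for this choice is that $\widetilde{\bG}$ satisfies the standard hypotheses of~\cite[2.9]{Jan}. In particular, $\fg$ has a nondegenerate invariant symmetric form $\kappa$, which we take to be defined over $\FF_{q}$.

A \emph{grading} is an element $H \in X_{\ast}(\bA) \otimes \QQ$, where $X_{\ast}(\bA)$ is the cocharacter group of an $\FF_{q}$-split torus $\bA \subseteq \bG$. Gradings \emph{commute} if they come from a common split torus, in which case they can be added. Write $\bL(H)$ for the centralizer of $H$. Sums of weight spaces in $\fg$ are denoted $\fg[H = 2]$, $\fg[H = 0, Z > 0]$, and so on. Likewise $\bU[H > 0]$, $\bU[H \ge 2]$, and $\bU[H = 0, Z > 0]$ denote the $F$-stable connected unipotent groups generated by the root subgroups with the indicated weights. Roots are taken with respect to any $F$-stable maximal torus containing $\bA$. For a root subgroup $x_{\alpha}(c)$, let $X_{\alpha} \in \fg$ be its derivative at $c = 0$.

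Following~\cite{GGS}, a \emph{Whittaker pair} $(H, f)$ consists of a grading $H$ and an element $f \in \fg[H = -2]^{F}$, which is necessarily nilpotent. By the Chevalley commutator formula, the map $\prod x_{\alpha}(c_{\alpha}) \mapsto \sum_{\alpha(H) = 2} c_{\alpha}X_{\alpha}$ induces an isomorphism
\[
\bU[H \ge 2] / \bU[H > 2] \cong \fg[H = 2].
\]
This isomorphism commutes with $F$ and $\bL(H)$, and $\bU[H > 0]$ centralizes the quotient on the left. Thus
\[
\psi_{H, f}\Big( \prod x_{\alpha}(c_{\alpha}) \Big) = \psi\Big( \kappa\big(f, \textstyle\sum c_{\alpha}X_{\alpha}\big) \Big)
\]
is a $U[H > 0]$-invariant linear character of $U[H \ge 2]$. Moreover, $f \mapsto \psi_{H, f}$ is an $L(H)$-equivariant bijection from $\fg[H = -2]^{F}$ to the linear characters of the abelian group $U[H \ge 2]/U[H > 2]$.

\subsection{Neutral gradings}
\label{sec:neutral}

Let $f \in \fg$ be nilpotent, with stabilizer $\bG_{f}$, centralizer $\fg_{f}$, and orbit dimension $d(f) = \dim \bG f$. Call a cocharacter $h$ \emph{neutral} for $f$ if $-h$ is associated to $f$ in the sense of~\cite[5.3]{Jan}. Such a cocharacter takes values in the derived group of $\widetilde{\bG}$, so it can be regarded as a cocharacter of $\bG$. The following are standard in good characteristic.

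\begin{enumerate}
\item[(N1)] Neutral cocharacters $h$ exist, and satisfy $f \in \fg[h = -2]$ and $\fg_{f} \subseteq \fg[h \le 0]$. The tangent space to $\bG f$ at $f$ is $[\fg, f]$. See~\cite[Sections 2 and 5]{Jan} and~\cite{Pre}.

\item[(N2)] We have $\bG_{f} = \bC \ltimes \bR$, where $\bC = \bG_{f} \cap \bL(h)$ is reductive and $\bR$ is the unipotent radical. The group $\bR$ acts simply transitively on the neutral cocharacters. See~\cite[5.3, 5.10, 5.11]{Jan}.

\item[(N3)] The number of $G$-orbits of nilpotent elements in $\fg^{F}$ equals the number of unipotent classes of $G$. This follows from Springer's equivariant bijection between unipotent and nilpotent elements, which is defined over $\FF_{q}$~\cite[III.3.12]{SS}.
\end{enumerate}

The next lemma uses a standard rationality argument; compare~\cite{McN}.

\begin{lem}
\label{lem:neutral}
Every nilpotent $f \in \fg^{F}$ has a neutral cocharacter $h$ defined over $\FF_{q}$. Given a Whittaker pair $(H, f)$, one can choose $h$ and a maximal split torus $\bA$ of $\bG_{f} \cap \bL(h)$ so that $H = h + Z$ with $Z \in X_{\ast}(\bA) \otimes \QQ$.
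\end{lem}
\begin{proof}
If $f = 0$, take $h = 0$. Otherwise let $\bM$ be the stabilizer of the line through $f$. It is the product of $\bG_{f}$ and the image of any neutral cocharacter. By the conjugacy of maximal tori, each maximal torus of $\bM$ contains a neutral cocharacter. It contains only one, because any two agree modulo $\bR$ and a torus meets $\bR$ trivially.

Choose an $F$-stable maximal torus of $\bM$, containing the image of $H$ if $H$ is given. Its neutral cocharacter $h$ is defined over $\FF_{q}$ by uniqueness. Then $Z = H - h$ is a grading which fixes $f$ and commutes with $h$, so it lies in a maximal split torus of $\bG_{f} \cap \bL(h)$.
\end{proof}

\subsection{The characters $\Gamma_{f}$ and $\Theta_{f}$}
\label{sec:theta}

Let $f \in \fg^{F}$ be nilpotent and $h$ a neutral cocharacter defined over $\FF_{q}$. For a split torus $\bA \subseteq \bC$, let $\bL$ be the centralizer of $\bA$ in $\bG$ and let $\fl = \fg^{\bA}$. The alternating form
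\[
\omega_{f}(x, y) = \kappa(f, [x, y])
\]
on $\fg$ is $\bA$-invariant, has radical $\fg_{f}$, and pairs $h$-weight $i$ with $h$-weight $2 - i$. By (N1) it is nondegenerate on $\fl[h = 1]$. The quotient of $L \cap U[h > 0]$ by $L \cap U[h \ge 2]$ is $\fl[h = 1]^{F}$, and applying $\psi_{h, f}$ to commutators gives the nondegenerate pairing $\psi \circ \omega_{f}$ on this quotient. Hence $L \cap U[h > 0]$ has a unique irreducible character $\eta$ lying over $\psi_{h, f}$, and
\begin{equation}
\label{eq:heisenberg}
\ind^{L \cap U[h > 0]}_{L \cap U[h \ge 2]}(\psi_{h, f}) = q^{\frac{1}{2}\dim \fl[h = 1]}\, \eta.
\end{equation}
Let $\Gamma^{L}_{f} = \ind^{L}_{L \cap U[h > 0]}(\eta)$. Two choices of $\bA$ will be used.

When $\bA$ is trivial, $\Gamma_{f} = \Gamma^{G}_{f}$ is Kawanaka's \emph{generalized Gelfand--Graev character}~\cite{Kaw}. These characters are often labelled by unipotent classes, using (N3).

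When $\bA$ is a maximal split torus of $\bC$, define
\[
\Theta_{f} = \indf^{G}_{L}(\Gamma^{L}_{f}).
\]
By (N2), $h$ is unique up to conjugacy by $R$, and $\bA$ is then unique up to conjugacy by $C$~\cite[20.9]{Bor}. Thus $\Gamma_{f}$ and $\Theta_{f}$ depend only on the $G$-orbit of $f$.

\begin{ex}
\label{ex:GL}
For every $G$, $\Gamma_{0}$ is the regular character and $\Theta_{0} = \ind^{G}_{U}(1)$. If $G = \GL_{n}$ and $f$ has Jordan type $\lambda$, then $L = \GL_{\lambda_{1}} \times \cdots \times \GL_{\lambda_{\ell}}$ and $f$ is regular in $\fl$. Writing $\gamma_{m}$ for the Gelfand--Graev character of $\GL_{m}$, this gives $\Theta_{f} = \gamma_{\lambda_{1}} \cdots \gamma_{\lambda_{\ell}}$ in $\cf(\GL_{\bullet})$.
\end{ex}

\section{The image of induction}
\label{sec:image}

Let $\NNN$ be a set of representatives for the $G$-orbits of nilpotent elements in $\fg^{F}$. The main result of the paper is the following.

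\begin{thm}
\label{thm:free}
Let $\bG$ be a connected reductive group over $\FF_{q}$ in good characteristic. The characters $\Theta_{f}$ for $f \in \NNN$ are linearly independent, and
\[
\ind^{G}_{U}\big(\ch(U)\big) = \bigoplus_{f \in \NNN} \NN\, \Theta_{f}.
\]
Moreover, each $\Theta_{f}$ is induced from an irreducible character $\chi_{f}$ of $U$.
\end{thm}

Section~\ref{sec:perturb} gives two lemmas, and Section~\ref{sec:proof} proves the theorem. The remaining subsections give its consequences, the last of which is Kawanaka's conjecture.

\begin{thm}
\label{thm:kawanaka}
Under the same hypotheses,
\[
\Gamma_{f} \in \Theta_{f} + \sum_{d(f') > d(f)} \NN\, \Theta_{f'}
\qquad\text{for each $f \in \NNN$}.
\]
Both $\{\Theta_{f} \mid f \in \NNN\}$ and $\{\Gamma_{f} \mid f \in \NNN\}$ are $\ZZ$-bases for the group of virtual characters of $G$ which vanish outside the unipotent elements.
\end{thm}

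\subsection{Perturbing a Whittaker pair}
\label{sec:perturb}

For a Whittaker pair $(H, f)$, define the monoid
\[
\CCC(H, f) = \Big\{ \ind^{G}_{U[H > 0]}(\sigma) \;\Big|\; \sigma \in \ch(U[H > 0]),\ \sigma|_{U[H \ge 2]} \in \NN\, \psi_{H, f} \Big\}.
\]
This section describes how $\CCC(H, f)$ changes when $H$ moves slightly.

Fix a grading $Z$ which commutes with $H$ and fixes $f$. Let $H' = H + \varepsilon Z$, where $\varepsilon > 0$ is rational and so small that every strict inequality between an $H$-weight and $0$ or $2$ remains true for $H'$. Then $(H', f)$ is a Whittaker pair. Put
\[
\bN = \bU[H = 0, Z > 0], \quad
\fn = \fg[H = 0, Z > 0], \quad
\EEE = f + \fg[H = -2, Z > 0].
\]
The group $\bN$ acts on the affine space $\EEE$. Comparing weights,
\[
U[H' > 0] = N \ltimes U[H > 0]
\quad\text{and}\quad
U[H > 2] \subseteq U[H' \ge 2] \subseteq U[H \ge 2].
\]
The image of $U[H' \ge 2]$ in $\fg[H = 2]^{F}$ is $\fg[H = 2, Z \ge 0]^{F}$, whose annihilator in $\fg[H = -2]^{F}$ is $\fg[H = -2, Z > 0]^{F}$. As $\psi_{H', f}$ is the restriction of $\psi_{H, f}$, it follows that
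\begin{equation}
\label{eq:fourier}
\ind^{U[H \ge 2]}_{U[H' \ge 2]}(\psi_{H', f}) = \sum_{f' \in \EEE^{F}} \psi_{H, f'}.
\end{equation}
The first lemma sorts the terms of this sum, using Richardson's tangent space argument.

\begin{lem}
\label{lem:slice}
Each $f' \in \EEE^{F}$ either lies in the orbit $Nf$ or has $d(f') > d(f)$. The orbit $Nf$ has $q^{\dim [\fn, f]}$ elements.
\end{lem}
\begin{proof}
A positive multiple of $Z$ is a cocharacter. It contracts $\EEE$ to $f$, and by conjugation it contracts $\bN$ to the identity. Thus $f$ is in the closure of $\bG f'$ for every $f' \in \EEE$, so either $d(f') > d(f)$ or $f'$ lies in the variety $X = \EEE \cap \bG f$.

We have $\bN f \subseteq X$, and by (N1),
\[
T_{f}X \subseteq \fg[H = -2, Z > 0] \cap [\fg, f] = [\fn, f] \subseteq T_{f}(\bN f).
\]
Since $\bN f$ is smooth, $X$ is smooth at $f$, and both have dimension $\dim [\fn, f]$ there. Hence $\bN f$ contains a neighborhood of $f$ in $X$. Both $X$ and $\bN f$ are stable under the contracting action, so $X = \bN f$.

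The stabilizer $\bN_{f}$ is also stable under the contraction, so it is connected. Lang's theorem now gives $X^{F} = Nf$. This set has $|N|/|N_{f}| = q^{\dim \bN f}$ elements.
\end{proof}

\begin{lem}
\label{lem:wall}
With the notation above:
\begin{enumerate}
\item $\CCC(H, f) \subseteq \CCC(H', f)$;

\item if $\fn \cap \fg_{f} = 0$, then
\[
\CCC(H', f) \subseteq \CCC(H, f) + \sum_{\substack{f' \in \EEE^{F} \\ d(f') > d(f)}} \CCC(H, f').
\]
\end{enumerate}
\end{lem}
\begin{proof}
For 1., take $\sigma$ as in the definition of $\CCC(H, f)$. Its restriction to $U[H' \ge 2]$ is a multiple of $\psi_{H', f}$. This subgroup is normal in $U[H' > 0]$ and this character is invariant, so the same is true of the restriction of $\ind^{U[H' > 0]}_{U[H > 0]}(\sigma)$. The claim follows by inducing in stages.

For 2., the key point is that $N$ acts freely on $\EEE^{F}$. Let $n = \prod x_{\alpha}(c_{\alpha})$ be a nontrivial element of $\bN$, let $z > 0$ be the least value of $\alpha(Z)$ with $c_{\alpha} \neq 0$, and put $x = \sum_{\alpha(Z) = z} c_{\alpha}X_{\alpha}$. The element $x_{\alpha}(c)$ acts on $\fg$ as $1 + c \operatorname{ad}(X_{\alpha})$ plus terms which raise $Z$-weights by at least $2\alpha(Z)$. For $f' \in \EEE$, the difference $f' - f$ has only positive $Z$-weights. The component of $nf' - f'$ of $Z$-weight $z$ is therefore $[x, f]$, which is nonzero by hypothesis.

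Now let $V$ be a $U[H' > 0]$-module on which $U[H' \ge 2]$ acts by $\psi_{H', f}$. By Equation~\eqref{eq:fourier}, $V$ decomposes under the normal subgroup $U[H \ge 2]$ as
\[
V = \bigoplus_{f' \in \EEE^{F}} V_{f'},
\]
where $V_{f'}$ is the $\psi_{H, f'}$-eigenspace. Each $V_{f'}$ is stable under $U[H > 0]$, and $nV_{f'} = V_{nf'}$ for $n \in N$. Since $N$ acts freely on the index set,
\[
V \cong \bigoplus_{f' \in N \backslash \EEE^{F}} \ind^{U[H' > 0]}_{U[H > 0]}(V_{f'}).
\]
After inducing to $G$, the summand for $f'$ has its character in $\CCC(H, f')$. Choose $f$ to represent its own orbit; by Lemma~\ref{lem:slice}, every other representative has $d(f') > d(f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}
\label{sec:proof}

The hypothesis of Lemma~\ref{lem:wall}(2) holds along any ray leading away from a neutral cocharacter. Following a generic such ray to its end gives the next result.

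\begin{prop}
\label{prop:ray}
For every Whittaker pair $(H, f)$,
\[
\CCC(H, f) \subseteq \NN\, \Theta_{f} + \sum_{d(f') > d(f)} \NN\, \Theta_{f'}.
\]
\end{prop}
\begin{proof}
Write $M$ for the last sum. By descending induction on $d(f)$, assume that $\CCC(H_{0}, f') \subseteq M$ for all Whittaker pairs $(H_{0}, f')$ with $d(f') > d(f)$.

Write $H = h + Z$ with $Z \in X_{\ast}(\bA) \otimes \QQ$ as in Lemma~\ref{lem:neutral}, and let $\bL$ be the centralizer of $\bA$. Call $Z$ \emph{generic} if $\bL(Z) = \bL$; this excludes finitely many hyperplanes. By Lemma~\ref{lem:wall}(1), adding a small multiple of a generic element to $Z$ can only enlarge $\CCC(H, f)$. We may therefore assume that $Z$ is generic.

For rational $t > 0$, put $H_{t} = h + tZ$. Call $t$ \emph{critical} if $\alpha(H_{t}) \in \{0, 2\}$ for some root $\alpha$ with $\alpha(Z) \neq 0$. There are finitely many critical values. On an interval containing none of them, the groups $U[H_{t} > 0]$ and $U[H_{t} \ge 2]$ and the character $\psi_{H_{t}, f}$ are constant, and so is $\CCC(H_{t}, f)$.

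For every $t > 0$, we have $\fg[H_{t} = 0, Z < 0] \subseteq \fg[h > 0]$, and this meets $\fg_{f}$ trivially by (N1). Apply Lemma~\ref{lem:wall}(2) to $H_{t}$ in the direction $-Z$, and then Lemma~\ref{lem:wall}(1) in the direction $Z$. For small $\varepsilon$ this gives
\[
\CCC(H_{t - \varepsilon}, f) \subseteq \CCC(H_{t}, f) + M
\qquad\text{and}\qquad
\CCC(H_{t}, f) \subseteq \CCC(H_{t + \varepsilon}, f).
\]
Starting from $t = 1$ and passing each critical value in turn, we obtain $\CCC(H, f) \subseteq \CCC(H_{t}, f) + M$ for all large $t$.

Finally, for large $t$ we have $U[Z > 0] \subseteq U[H_{t} > 2]$ and
\begin{equation}
\label{eq:limit}
\begin{aligned}
U[H_{t} > 0] &= (L \cap U[h > 0]) \ltimes U[Z > 0], \\
U[H_{t} \ge 2] &= (L \cap U[h \ge 2]) \ltimes U[Z > 0].
\end{aligned}
\end{equation}
A character $\sigma$ as in the definition of $\CCC(H_{t}, f)$ is thus inflated from a character of $L \cap U[h > 0]$ lying over $\psi_{h, f}$, which must be a multiple of $\eta$. As $L \ltimes U[Z > 0]$ is a parabolic subgroup, Equation~\eqref{eq:indinf} gives $\CCC(H_{t}, f) = \NN\, \Theta_{f}$.
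\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $H$ be a small positive multiple of the sum of the positive coroots, so that $U[H > 0] = U$ and $U[H \ge 2]$ is trivial. Then $\CCC(H, 0) = \ind^{G}_{U}(\ch(U))$, and by Proposition~\ref{prop:ray} this is contained in $\sum_{f} \NN\, \Theta_{f}$. Conversely, each $\Theta_{f}$ is induced from a $p$-subgroup by Equation~\eqref{eq:indinf}. Sylow's theorem then gives $\Theta_{f} = \ind^{G}_{U}(\chi_{f})$ for some $\chi_{f} \in \ch(U)$.

Every unipotent class meets $U$, so $\ind^{G}_{U}(\cf(U))$ is the space of all unipotently supported class functions. The $\Theta_{f}$ span this space, which has dimension $|\NNN|$ by (N3), so they are linearly independent. In particular, $\Theta_{f}$ is not a sum of two nonzero elements of the monoid, so $\chi_{f}$ is irreducible.
\end{proof}

\subsection{Positivity and unique factorization}

For the general linear groups, Example~\ref{ex:GL} and Theorems~\ref{thm:hom} and~\ref{thm:free} give the following sharpening of Gagnon's theorem, for every $q$.

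\begin{cor}
\label{cor:GL}
The map $\ind^{\GL}_{\UT}$ restricts to a surjective homomorphism of Hopf algebras over $\ZZ$ from the virtual characters of the groups $\UT_{n}$ to the polynomial ring $\ZZ[\gamma_{1}, \gamma_{2}, \ldots]$. The image of $\bigoplus_{n} \ch(\UT_{n})$ is exactly $\NN[\gamma_{1}, \gamma_{2}, \ldots]$.
\end{cor}

For example, each irreducible character of $\UT_{3}$ of degree $q$ induces to $\gamma_{2}\gamma_{1} + (q-1)\gamma_{3}$. In every type, applying Theorem~\ref{thm:hom}(3) to $\chi_{f}$ shows that $\resf^{G}_{L_{K}}(\Theta_{f})$ is a nonnegative integer combination of the characters $\Theta$ of $L_{K}$.

Theorem~\ref{thm:free} also has a dual form. A class function on $U$ is \emph{$G$-stable} if it takes equal values on elements which are conjugate in $G$. For an irreducible character $\chi$ of $U$, write $\ind^{G}_{U}(\chi) = \sum_{f} m_{\chi, f} \Theta_{f}$, and define $\phi_{f} = \sum_{\chi} m_{\chi, f}\, \chi \in \ch(U)$.

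\begin{cor}
\label{cor:stable}
The $G$-stable characters of $U$ form a free commutative monoid with basis $\{\phi_{f} \mid f \in \NNN\}$. For every class function $\xi$ on $G$,
\[
\res^{G}_{U}(\xi) = \sum_{f \in \NNN} \langle \xi, \Theta_{f} \rangle\, \phi_{f}.
\]
\end{cor}
\begin{proof}
The formula is Frobenius reciprocity. Since the $\Theta_{f}$ are independent, the numbers $\langle \xi, \Theta_{f} \rangle$ can be prescribed freely. Hence the $\phi_{f}$ span the image of $\res^{G}_{U}$, which is the space of $G$-stable class functions. Finally $\langle \phi_{f}, \chi_{f'} \rangle = \delta_{f, f'}$, so the coefficient of $\phi_{f}$ in a stable character $\phi$ is $\langle \phi, \chi_{f} \rangle \in \NN$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kawanaka}}

\begin{proof}[Proof of Theorem~\ref{thm:kawanaka}]
Fix $f$, $h$, and a maximal split torus $\bA \subseteq \bC$, and let $Z \in X_{\ast}(\bA)$ be generic. Write $\equiv$ for congruence modulo the complex span of the $\Theta_{f'}$ with $d(f') > d(f)$. Since $\Gamma_{f} \in \CCC(h, f)$, the first claim will follow from Proposition~\ref{prop:ray} and linear independence once we show that $\Gamma_{f} \equiv \Theta_{f}$.

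Let $\overline{\fg} = \fg/\fg_{f}$. For $H = h + tZ$ with $t \in \QQ$, define
\[
n(H) = \dim \overline{\fg}[0 < H < 2]
\qquad\text{and}\qquad
\Xi(H) = q^{-n(H)/2} \ind^{G}_{U[H \ge 2]}(\psi_{H, f}).
\]
By (N1) and Equation~\eqref{eq:heisenberg}, $\Xi(h) = \Gamma_{f}$. For large $t$ we have $n(H) = \dim \fl[h = 1]$, so Equations~\eqref{eq:heisenberg} and~\eqref{eq:limit} give $\Xi(H) = \Theta_{f}$.

Take $H' = H + \varepsilon Z$ as in Section~\ref{sec:perturb}, and put $e = \dim [\fn, f] = \dim \overline{\fg}[H = 0, Z > 0]$. Induce Equation~\eqref{eq:fourier} to $G$. The term for $f'$ lies in $\CCC(H, f')$, so Lemma~\ref{lem:slice} and Proposition~\ref{prop:ray} give
\[
\ind^{G}_{U[H' \ge 2]}(\psi_{H', f}) \equiv q^{e} \ind^{G}_{U[H \ge 2]}(\psi_{H, f}).
\]
The form $\omega_{f}$ pairs $\overline{\fg}[H = 0, Z > 0]$ perfectly with $\overline{\fg}[H = 2, Z < 0]$. These are exactly the spaces counted by $n(H')$ and not by $n(H)$, so $n(H') = n(H) + 2e$. Thus $\Xi(H + \varepsilon Z) \equiv \Xi(H)$, and the same argument applies with $-Z$ in place of $Z$. As $\Xi(h + tZ)$ changes at only finitely many rational values of $t$, we conclude that $\Gamma_{f} \equiv \Theta_{f}$.

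The two families are now related by a unitriangular integer matrix, so it remains to show that the $\Theta_{f}$ are a $\ZZ$-basis. This uses a standard application of Brauer's characterization of characters, as in~\cite{Sam}. Since $\phi_{f}$ is $G$-stable, there is a class function $\widehat{\phi}_{f}$ on $G$ whose value at $g$ is the value of $\phi_{f}$ at any conjugate in $U$ of the $p$-part of $g$. A nilpotent subgroup of $G$ is a direct product $E_{p} \times E_{p'}$ of a $p$-group and a $p'$-group. The restriction of $\widehat{\phi}_{f}$ to it is inflated from a character of $E_{p}$. By Brauer's theorem, $\widehat{\phi}_{f}$ is a virtual character of $G$, and
\[
\langle \Theta_{f'}, \widehat{\phi}_{f} \rangle = \langle \chi_{f'}, \phi_{f} \rangle = \delta_{f, f'}.
\]
If $\xi$ is a unipotently supported virtual character, its coefficient on $\Theta_{f}$ is therefore the integer $\langle \xi, \widehat{\phi}_{f} \rangle$.
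\end{proof}

\section{Bad characteristic}
\label{sec:bad}

The monoid $\ind^{G}_{U}(\ch(U))$ is defined in every characteristic, so one might hope that it is always free, for a suitable choice of generators. This last section shows that the hypothesis on $p$ in Theorem~\ref{thm:free} cannot be dropped, even for large $q$.

\begin{thm}
\label{thm:bad}
If $G = \Sp_{2n}(\FF_{q})$ with $q$ even and $n \ge 2$, then the monoid $\ind^{G}_{U}(\ch(U))$ is not free.
\end{thm}
\begin{proof}
Let $U'$ be the product of the nonsimple positive root subgroups. Call a character of $G$ \emph{basic} if it is induced from a linear character of $U$ which is trivial on $U'$. Basic characters have the least possible degree $|G : U|$, so they are indecomposable in the monoid. If the monoid were free, every summand in it of a sum of basic characters would again be such a sum.

A regular unipotent element $u \in U$, that is, one with all simple root coordinates nonzero, lies in a unique Borel subgroup. Hence
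\begin{equation}
\label{eq:regular}
\ind^{G}_{U}(\chi)(u) = \sum_{\tau \in T} \chi(\tau u \tau^{-1}).
\end{equation}
In particular, basic characters are constant on $uU'$. It is enough to find $\chi, \chi' \in \ch(U)$ such that $\ind^{G}_{U}(\chi + \chi')$ is a sum of basic characters, while $\ind^{G}_{U}(\chi)$ is not constant on some such coset.

First let $n = 2$, with short simple root $a$ and long simple root $b$. The only nontrivial commutator of positive root subgroups is
\[
[x_{a}(s), x_{b}(t)] = x_{a+b}(st)\, x_{2a+b}(s^{2}t).
\]
The unipotent radicals $A = x_{a}(\FF_{q})U'$ and $B = x_{b}(\FF_{q})U'$ of the maximal parabolic subgroups are abelian. Take $\psi(c) = (-1)^{\operatorname{Tr}(c)}$, where $\operatorname{Tr}$ is the trace to $\FF_{2}$, so that $\psi(c^{2}) = \psi(c)$. On $A$ or $B$, let $\theta_{\alpha}$ be $\psi$ applied to the coordinate of the root $\alpha$, and put $\theta = \theta_{a+b}\theta_{2a+b}$. Then
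\[
\ind^{G}_{B}(\theta) = \ind^{G}_{B}(\theta_{a+b}) = \ind^{G}_{A}(\theta_{a+b}) = \ind^{G}_{A}(\theta_{a}).
\]
The first equality is conjugation by $x_{-a}(1)$, and the third is conjugation by a representative of the reflection in $b$. The second already holds in $U$, where both induced characters equal $q\theta_{a+b}$ on $U'$ and vanish elsewhere. Since $\theta_{a}$ is trivial on $U'$, the last term is a sum of $q$ basic characters.

Conjugating $\theta$ by $x_{a}(s)$ multiplies it by $\psi((s + s^{2})t)$, where $t$ is the $b$-coordinate. The stabilizer of $\theta$ is thus the normal subgroup $I = x_{a}(\FF_{2})B$, and $\theta$ has two extensions to $I$. Inducing them gives $\ind^{U}_{B}(\theta) = \chi + \chi'$; say $\chi = \ind^{U}_{I}(\widetilde{\theta})$. The character $\chi$ vanishes outside $I$, and for $z \in U'$,
\[
\chi\big(x_{a}(1)x_{b}(t)z\big) = \frac{1}{2}\, \widetilde{\theta}\big(x_{a}(1)x_{b}(t)z\big) \sum_{s \in \FF_{q}} \psi\big(s^{2}(t^{2} + t)\big).
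\]
This is zero unless $t \in \FF_{2}$. For $u = x_{a}(1)x_{b}(1)z$, a term of Equation~\eqref{eq:regular} can therefore be nonzero only if $a(\tau) = b(\tau) = 1$, which forces $\tau = 1$. So
\[
\ind^{G}_{U}(\chi)(u) = \frac{q}{2}\, \widetilde{\theta}\big(x_{a}(1)x_{b}(1)\big)\, \theta(z),
\]
which depends on $z$, as required.

For $n > 2$, take $L_{J} = \GL_{1}^{n-2} \times \Sp_{4}$ and inflate $\chi$ and $\chi'$ from $U_{J}$ to $U$. By Theorem~\ref{thm:hom}(3), their sum still induces to a sum of $q$ basic characters. By Equation~\eqref{eq:regular}, the value of $\ind^{G}_{U}(\mu_{J}(\chi))$ at a regular element projecting to $u$ is $(q-1)^{n-2}$ times the value above, so it again depends on $z$.
\end{proof}

\end{document}
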